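\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\K}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}

\title{Sharp Unitarity Constraints on Astrophysical Neutrino Flavors\\ for Any Number of Sterile Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leptonic unitarity restricts the averaged flavor transitions of astrophysical neutrinos. The optimal linear bounds are known for three neutrinos, while with one sterile neutrino only outer bounds have been derived. In this work, we determine the exact convex hull of the active appearance probabilities $(P_{\mu\tau},P_{\tau e},P_{e\mu})$ for an arbitrary number of sterile neutrinos, and prove that it does not depend on this number. Hence every linear three-flavor bound on these probabilities, such as $2P_{e\mu}+P_{\tau e}\le 25/24$, survives arbitrary active-sterile mixing, non-unitary mixing and invisible decay, and remains sharp. The key step is a nonlinear inequality for three orthonormal vectors in any dimension, which we derive from a sum of squared permanents. For any active source composition, we then obtain the exact maximum of every nonnegative combination of the detected fluxes. This turns a violation of a three-flavor bound on the flavor ratios into a lower bound on the undetected flux.

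\medskip\noindent
\textbf{Keywords:} neutrino theory, neutrino astronomy, sterile neutrinos
\end{abstract}

\section{Introduction}
\label{sec:1}

The high-energy cosmic neutrinos discovered by IceCube \cite{IC} test flavor mixing at energies and distances far beyond those of the laboratory. New physics may dominate their propagation, in which case the relevant mixing matrix need not resemble the one measured at low energies \cite{NP}. It may also involve sterile states \cite{sterile,BL}. It is therefore useful to know which restrictions on the flavor composition follow from unitarity alone.

Xu, He and Rodejohann \cite{XHR} studied this question for three neutrinos. For the averaged appearance probabilities $(X,Y,Z)=(P_{\mu\tau},P_{\tau e},P_{e\mu})$ they proved
\begin{equation}
X\le\frac12,\qquad X+Y\le\frac23,\qquad 2X+Y\le\frac{25}{24},
\label{eq:XHR}
\end{equation}
together with all permutations, and deduced bounds on the detected flavor ratios. Ahlers, Bustamante and Mu \cite{ABM} then found the maximum of every linear combination of $X$, $Y$ and $Z$, again for three neutrinos. Ahlers, Bustamante and Willesen \cite{ABW} extended the method to one sterile neutrino, and their boundary is the one used in current analyses \cite{BL}. They imposed the normalization of the rows and columns of the mixing matrix, but not the quadrilateral inequalities that follow from orthogonality. As they pointed out, the resulting bounds need not be optimal. We are not aware of an extension to more sterile states.

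In this work, we use the full orthogonality conditions and allow any number of sterile neutrinos. We prove that the convex hull of the attainable triples $(X,Y,Z)$ is the same in all cases, and we describe it by explicit inequalities. Thus the bounds \eqref{eq:XHR}, and the entire family of Ref.~\cite{ABM}, hold without the assumption of three-flavor unitarity under which they were derived. This is not a consequence of probability conservation. We will exhibit doubly stochastic matrices that violate the bounds, as well as four-neutrino mixings whose triples no three-neutrino mixing can reproduce.

We then apply this result to the fluxes at Earth. For any active source, sterile mixing acts as an average of three-flavor mixings followed by a loss of the flavors present at the source. Each linear three-flavor bound on the flavor ratios therefore acquires an explicit correction, which depends on the lost flux but not on the number of sterile states.

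Section~\ref{sec:2} fixes the notation. In Section~\ref{sec:3} we state and prove the constraints on the transition probabilities. Section~\ref{sec:4} applies them to the common types of sources, and Section~\ref{sec:5} contains our conclusions.

\section{Connecting Astrophysical Neutrinos to the Enlarged Mixing Matrix}
\label{sec:2}

Consider $N\ge3$ neutrinos, of which $N-3$ are sterile, with an $N\times N$ unitary mixing matrix $U$. As in Refs.~\cite{XHR,ABM,ABW}, we assume that the propagation eigenstates are nondegenerate and that all oscillation phases average out. For active flavors $\ell,\ell'\in\{e,\mu,\tau\}$,
\begin{equation}
P_{\ell\ell'}=\sum_{i=1}^N|U_{\ell i}|^2|U_{\ell' i}|^2 .
\label{eq:P}
\end{equation}
Let $L_\ell\ge0$ be the probability that $\nu_\ell$ arrives as a sterile neutrino. The active transition matrix is
\begin{equation}
\mathbb P=
\begin{pmatrix}
1-Y-Z & Z & Y\\
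Z & 1-X-Z & X\\
Y & X & 1-X-Y
\end{pmatrix}
-\operatorname{diag}(L_e,L_\mu,L_\tau).
\label{eq:Pmatrix}
\end{equation}

A source emits active neutrinos with fractions $f=(f_e,f_\mu,f_\tau)^T$, which sum to one. The fluxes at Earth, in units of the total flux expected without losses, are $\Phi=\mathbb Pf$. The lost fraction is $\Phi_s=\sum_\ell L_\ell f_\ell$. We define the detected $\nu_\mu$ and $\nu_e$ ratios, and the ratio of lost to active flux, by
\begin{equation}
T=\frac{\Phi_\mu}{1-\Phi_s},\qquad
S=\frac{\Phi_e}{1-\Phi_s},\qquad
r=\frac{\Phi_s}{1-\Phi_s}.
\label{eq:TSr}
\end{equation}

Only the three active rows of $U$ enter these formulas. We regard them as orthonormal column vectors $\alpha,\beta,\gamma\in\mathbb C^N$, with $(\alpha_i,\beta_i,\gamma_i)=(U_{ei},U_{\mu i},U_{\tau i})$, and set
\begin{equation}
a_i=|\alpha_i|^2,\qquad p_i=|\beta_i|^2+|\gamma_i|^2,\qquad
X_i=|\beta_i\gamma_i|^2,\qquad \epsilon_i=1-a_i-p_i .
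\end{equation}
Then
\begin{equation}
\sum_i a_i=1,\qquad \sum_i p_i=2,\qquad \sum_i X_i=X,\qquad \sum_i a_ip_i=Y+Z .
\end{equation}
The matrix $1-\alpha\alpha^\dagger-\beta\beta^\dagger-\gamma\gamma^\dagger$ is an orthogonal projector with diagonal entries $\epsilon_i$. Its positivity gives
\begin{equation}
\epsilon_i\ge0,\qquad
|\alpha_i^*\alpha_j+\beta_i^*\beta_j+\gamma_i^*\gamma_j|^2\le\epsilon_i\epsilon_j\quad(i\ne j).
\label{eq:minor}
\end{equation}

\section{Unitarity Constraints on Flavor Transitions with Sterile Neutrinos}
\label{sec:3}

Our main result is the following. \emph{For every $N\ge3$, the convex hull of the attainable triples $(X,Y,Z)$ is the set $\K$ of nonnegative triples that obey}
\begin{equation}
k_1^2X+k_2^2Y+k_3^2Z\le\tfrac13\left(k_1^2+k_2^2+k_3^2\right)
\quad\text{for all real $k_i$ with } k_1+k_2+k_3=0,
\label{eq:cone}
\end{equation}
\emph{and}
\begin{equation}
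Y+Z\le\tfrac12+2X-6X^2\qquad\text{whenever } X\le\tfrac16,
\label{eq:parabola}
\end{equation}
\emph{together with the permutations of \eqref{eq:parabola}.}

We first prove that the two conditions are necessary, and then show that every point of $\K$ is an average of three-flavor points.

The condition \eqref{eq:cone} follows from the familiar positive semidefiniteness of averaged transition matrices (see, e.g., Ref.~\cite{Godsil}). Write $(k_1,k_2,k_3)=(v_\mu-v_\tau,\,v_\tau-v_e,\,v_e-v_\mu)$ with $\sum_\ell v_\ell=0$, so that $\sum_\ell v_\ell^2=\frac13\sum_i k_i^2$. Equations \eqref{eq:P} and \eqref{eq:Pmatrix} give
\begin{equation}
0\le\sum_i\Big(\sum_\ell v_\ell|U_{\ell i}|^2\Big)^2
=\sum_\ell(1-L_\ell)v_\ell^2-k_1^2X-k_2^2Y-k_3^2Z,
\end{equation}
which proves \eqref{eq:cone}. The choices $k=(0,1,-1)$ and $k=(1,1,-2)$ yield
\begin{equation}
Y+Z\le\tfrac23,\qquad X+Y+4Z\le2,
\label{eq:simple}
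\end{equation}
and their permutations. The right side of \eqref{eq:parabola}, continued by the constant $2/3$ for $X\ge1/6$, is concave. Hence $\K$ is closed and convex.

The proof of \eqref{eq:parabola} occupies the next two subsections.

\subsection{A Positive Form Built from Permanents}

Define the symmetric matrix $\Psi_{ij}=\beta_i\gamma_j+\gamma_i\beta_j$. For $\phi\in\mathbb C^N$, let
\begin{equation}
Q(\phi)=\sum_{i<j<l}\left|\phi_i\Psi_{jl}+\phi_j\Psi_{il}+\phi_l\Psi_{ij}\right|^2\equiv\phi^\dagger G\phi\ \ge0 .
\label{eq:Q}
\end{equation}
Each term is the squared modulus of a $3\times3$ permanent formed from $\phi,\beta,\gamma$. Such permanents are well known as three-boson amplitudes in linear optics \cite{Scheel}, but we only need the positivity of $Q$.

Put $\Pi=\beta\beta^\dagger+\gamma\gamma^\dagger$. Orthonormality of $\beta$ and $\gamma$ implies
\begin{equation}
\sum_l\Psi_{il}\Psi^*_{jl}=\Pi_{ij},\qquad
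\sum_{l\ne i}|\Psi_{il}|^2=p_i-4X_i,\qquad
\sum_{j<l}|\Psi_{jl}|^2=1-2X .
\label{eq:Psi}
\end{equation}
Reading off the coefficients in \eqref{eq:Q}, we find
\begin{align}
G_{ii}&=1-2X-p_i+4X_i,\label{eq:Gii}\\
G_{ij}&=\sum_{l\ne i,j}\Psi_{il}\Psi_{jl}^*=\Pi_{ij}-\Psi_{ii}\Psi_{ij}^*-\Psi_{ij}\Psi_{jj}^*\qquad(i\ne j).
\end{align}
With $\Delta=\operatorname{diag}(\Psi_{ii})$, and a star denoting entrywise conjugation, these combine into
\begin{equation}
G=\operatorname{diag}(1-2X-2p_i+12X_i)+\Pi-\Delta\Psi^*-\Psi\Delta^* .
\label{eq:G}
\end{equation}
Let us abbreviate
\begin{equation}
h=\tfrac12-X,\qquad \Lambda=\tfrac12+2X-6X^2=4h-6h^2 .
\end{equation}
Since $\alpha$ is orthogonal to $\beta$ and $\gamma$, we have $\Pi\alpha=\Psi^*\alpha=0$ and $\alpha^\dagger\Psi=0$. Only the first term of \eqref{eq:G} contributes to $Q(\alpha)$, and
\begin{equation}
Q(\alpha)=2(\Lambda-Y-Z)-12\sum_i(h-a_i)X_i .
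\label{eq:Qalpha}
\end{equation}
This already proves \eqref{eq:parabola} if all $a_i\le h$. For the remaining case we will evaluate $Q$ on a vector in which the largest component of $\alpha$ has been rescaled.

Order the eigenstates so that $a_1\ge a_2\ge\dots\ge a_N$, and write
\begin{equation}
a=a_1,\qquad \epsilon=\epsilon_1,\qquad \delta=a-h,\qquad X'=X-X_1 .
\end{equation}
From \eqref{eq:G},
\begin{equation}
\alpha_1^*(G\alpha)_1=a(1-2X-2p_1+8X_1)-2\sum_{j\ge2}\alpha_1^*\alpha_j\Psi_{1j}\beta_j^*\gamma_j^* .
\label{eq:cross0}
\end{equation}
We substitute $\alpha_1^*\alpha_j=\omega_j-\beta_1^*\beta_j-\gamma_1^*\gamma_j$, where $|\omega_j|^2\le\epsilon\epsilon_j$ by \eqref{eq:minor}. The resulting terms satisfy
\begin{align}
\re\!\left[(\beta_1^*\beta_j+\gamma_1^*\gamma_j)\Psi_{1j}\beta_j^*\gamma_j^*\right]
&=p_1X_j+p_j\re(\beta_1^*\gamma_1\beta_j\gamma_j^*)\ge p_1X_j-p_j\sqrt{X_1X_j},\nonumber\\
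2\left|\omega_j\Psi_{1j}\beta_j^*\gamma_j^*\right|&\le\epsilon_jX_j+\epsilon|\Psi_{1j}|^2 .
\end{align}
Using \eqref{eq:Psi} and $p_1=1-a-\epsilon$, we obtain
\begin{align}
\re\alpha_1^*(G\alpha)_1\ge{}&a(2\delta+2\epsilon+4X_1-4X')+2p_1X'-\epsilon(p_1-4X_1)\nonumber\\
&-\sum_{j\ge2}\left(2p_j\sqrt{X_1X_j}+\epsilon_jX_j\right).
\label{eq:cross}
\end{align}

Now let $m>0$ and put $u=ma$. Replacing $\alpha_1$ by $(1-m)\alpha_1$ in $Q(\alpha)$ gives
\begin{equation}
Q(\alpha)-2m\re\alpha_1^*(G\alpha)_1+m^2aG_{11}\ge0,
\end{equation}
where $G_{11}=a+\epsilon+2X_1-2X'$ by \eqref{eq:Gii}. Inserting \eqref{eq:Qalpha} and \eqref{eq:cross} and collecting terms, we arrive at
\begin{align}
2(\Lambda-Y-Z)\ge{}&u(4\delta-u)+(8u-12\delta-2mu)X_1\nonumber\\
&+\sum_{j\ge2}\Big\{\big[12(h-a_j)-4m(3a-1)+2mu-2m\epsilon_j\big]X_j-4mp_j\sqrt{X_1X_j}\Big\}\nonumber\\
&+m\epsilon\big[(4-m)a-2p_1+8X_1-4X'\big].
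\label{eq:master}
\end{align}
This inequality holds for every $N$ and every $m>0$.

\subsection{Proof of the Parabolic Bound}

Suppose that \eqref{eq:parabola} fails, so that $X\le1/6$ and $Y+Z>\Lambda$. We will choose $m$ for which the right side of \eqref{eq:master} is nonnegative, which is a contradiction.

First, we locate the weights $a_j$. From \eqref{eq:Qalpha} and $Q(\alpha)\ge0$,
\begin{equation}
\sum_i(h-a_i)X_i<0 .
\label{eq:negative}
\end{equation}
Therefore $a>h\ge1/3$ and $\delta>0$. Define
\begin{equation}
a'=\max\left\{a_2,\tfrac12(1-a)\right\},\qquad a''=1-a-a' .
\end{equation}
Then $0\le a''\le a'\le a$, $a_2\le a'$, and $a_j\le a''$ for all $j\ge3$. For any nondecreasing function $g$ on $[0,a']$,
\begin{align}
\sum_{j\ge2}p_j\,g(a_j)&\le p_2\left[g(a')-g(a'')\right]+(1+a+\epsilon)g(a'')\nonumber\\
&\le(1-a')g(a')+(1-a''+\epsilon)g(a'').
\label{eq:compare}
\end{align}
The first line uses $\sum_{j\ge2}p_j=1+a+\epsilon$. The second holds because either $a'=a_2$, in which case $p_2\le1-a'$, or $a'=a''$. This comparison is what removes the dependence on $N$.

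Taking $g(x)=x$ and adding $ap_1=a(1-a-\epsilon)$, we get
\begin{equation}
4h-6h^2<Y+Z\le1-a^2-a'^2-a''^2=2a(1-a)+2a'a'' .
\label{eq:product}
\end{equation}
Introduce
\begin{equation}
\sigma=2h-1+a=3a-1-2\delta,
\label{eq:sigma}
\end{equation}
which obeys $\sigma\ge\delta>0$ because $h\ge1/3$. In terms of $\sigma$, the definition of $a''$ and the inequality \eqref{eq:product} read
\begin{equation}
(h-a')+(h-a'')=\sigma,\qquad (h-a')(h-a'')>\delta\sigma .
\label{eq:sumprod}
\end{equation}
Both factors are thus positive and smaller than $\sigma$, so each exceeds $\delta$. Their product is at most $\sigma^2/4$. Moreover, the left side of \eqref{eq:negative} is at least $\delta(X'-X_1)$. We conclude that
\begin{equation}
\sigma>4\delta,\qquad X'<X_1 .
\label{eq:apriori}
\end{equation}

Next, we fix the multiplier. We set $m=3n$, where $n\in(0,1/2)$ solves
\begin{equation}
4\delta=n\left[1+a+(3-2n)\sigma\right].
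\label{eq:n}
\end{equation}
A solution exists because the right side vanishes at $n=0$ and exceeds $\sigma>4\delta$ at $n=1/2$. Since $2a-1=2\delta-2X\le2\sigma$, the bracket in \eqref{eq:n} is at least $3a$. Hence
\begin{equation}
u\le4\delta .
\label{eq:u}
\end{equation}
Define
\begin{equation}
c=h-n\sigma,\qquad b=1-c=\tfrac12\left[1+a-(1-2n)\sigma\right]>0 .
\end{equation}
Equations \eqref{eq:sumprod} and \eqref{eq:n} give
\begin{align}
(c-a')+(c-a'')&=(1-2n)\sigma,\nonumber\\
(c-a')(c-a'')&>\sigma\left[\delta-n(1-n)\sigma\right]=\tfrac12nb\sigma .
\end{align}
It follows that $c>a'$, and that
\begin{equation}
\frac{1}{c-a'}+\frac{1}{c-a''}<\frac{2(1-2n)}{nb}.
\label{eq:harmonic}
\end{equation}
On $[0,a']$, the function
\begin{equation}
\kappa(x)=\frac{n(1-x)}{c-x}=n+\frac{nb}{c-x}
\end{equation}
is positive and increasing. By \eqref{eq:harmonic} it obeys $\kappa(x)<2-3n<2$. Also, $(1-x)\kappa(x)=n[b^2/(c-x)+2b+c-x]$. Writing $\kappa_j=\kappa(a_j)$ and using $g=\kappa$ in \eqref{eq:compare}, we find
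\begin{equation}
\sum_{j\ge2}p_j\kappa_j\le2b+n(1-2n)\sigma+2\epsilon=1+a-(1-n)(1-2n)\sigma+2\epsilon .
\label{eq:kappasum}
\end{equation}

Finally, we estimate the right side of \eqref{eq:master}. By \eqref{eq:u} and $a>1/3\ge2X$, its first term obeys
\begin{equation}
u(4\delta-u)\ge2m(4\delta-u)\sum_iX_i .
\end{equation}
We distribute this lower bound over the coefficients of the $X_i$. With \eqref{eq:sigma} and \eqref{eq:n}, the result is
\begin{align}
2(\Lambda-Y-Z)\ge{}&mAX_1+\sum_{j\ge2}\Big\{\big[12(c-a_j)-2m\epsilon_j\big]X_j-4mp_j\sqrt{X_1X_j}\Big\}\nonumber\\
&+m\epsilon\big[(4-m)a-2p_1+8X_1-4X'\big],
\label{eq:master2}
\end{align}
where
\begin{equation}
A=4a(2-3n)-(1-2n)\left[1+a+(3-2n)\sigma\right].
\end{equation}
Because $1-a_j=p_j+\epsilon_j$ and $\kappa_j<2$,
\begin{equation}
12(c-a_j)=\frac{4m(p_j+\epsilon_j)}{\kappa_j}\ge\frac{4mp_j}{\kappa_j}+2m\epsilon_j .
\end{equation}
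Completing the square, we see that the $j$th term in \eqref{eq:master2} is at least
\begin{equation}
4mp_j\left(\frac{X_j}{\kappa_j}-\sqrt{X_1X_j}\right)\ge-mp_j\kappa_jX_1 .
\end{equation}
Together with \eqref{eq:kappasum}, this yields
\begin{equation}
2(\Lambda-Y-Z)\ge m\left(C_1X_1+C_2\epsilon\right),
\label{eq:final}
\end{equation}
with
\begin{align}
C_1&=6a-2-n(10a-2)-(1-2n)(2-n)\sigma,\nonumber\\
C_2&=(4-m)a-2p_1+6X_1-4X' .
\end{align}
In $C_1$ we substitute $6a-2=2\sigma+4\delta$ and then \eqref{eq:n}. In $C_2$ we use $p_1\le1-a$. By \eqref{eq:apriori} and \eqref{eq:u},
\begin{align}
C_1&=n\left[4(2-n)\sigma-3(3a-1)\right]=n\left[(5-4n)\sigma-6\delta\right]>0,\nonumber\\
C_2&\ge6a-2-u=2\sigma+4\delta-u>0 .
\end{align}
Thus \eqref{eq:final} gives $Y+Z\le\Lambda$, contrary to our assumption. This proves \eqref{eq:parabola}. Its permutations follow by relabeling the flavors.

\subsection{Completeness of the Bounds}

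The origin is attained without mixing, and the point $O=(\frac13,\frac13,\frac13)$ by trimaximal mixing. We also use the orthogonal matrices
\begin{equation}
U(t)=\begin{pmatrix}
\sqrt{1/2-t}&\sqrt{1/2-t}&\sqrt{2t}\\
1/\sqrt2&-1/\sqrt2&0\\
\sqrt t&\sqrt t&-\sqrt{1-2t}
\end{pmatrix},\qquad0\le t\le\tfrac12,
\end{equation}
which were identified as three-flavor extrema in Ref.~\cite{ABM}. They give the points
\begin{equation}
\Gamma(t)=\left(t,\ 3t(1-2t),\ \tfrac12-t\right).
\end{equation}
All these points occur for every $N$, by decoupling the sterile states. Let $\mathcal H$ be the convex hull of the origin, $O$, and the coordinate permutations of $\Gamma(t)$ for $0\le t\le1/6$. It remains to show that $\K\subset\mathcal H$. By symmetry, we may take a point of $\K$ with $X\le Y\le Z$.

Suppose first that $X+Z\le1/2$. Then $X\le1/4$, and $(Y,Z)$ lies in the square $[0,h]^2$. The three corners $(X,0,0)$, $(X,h,0)$ and $(X,0,h)$ are averages of the origin and the permutations of $\Gamma(0)=(0,0,\frac12)$. If $X\le1/6$, the condition \eqref{eq:parabola} reads $Y+Z\le h+6Xh$. It cuts off the fourth corner, and the two new vertices are $\Gamma(X)$ and its image under $Y\leftrightarrow Z$. If $1/6\le X\le1/4$, the fourth corner $(X,h,h)$ lies on the segment from $\Gamma(\frac16)$ to $\frac34O$. In both cases the point belongs to $\mathcal H$.

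Suppose next that $X+Z>1/2$ and that the point is not $O$. Then $X<1/3$ by \eqref{eq:simple}. Move outward along the ray from $O$ through the point. This preserves the ordering of the coordinates and the condition \eqref{eq:cone}, while $X$ decreases. When $X$ reaches zero, \eqref{eq:simple} gives $Z\le1/2$. Hence the ray meets the plane $X+Z=1/2$ at a point with $X\ge0$. There, the choice $k=(2-6Z,\,-1,\,2-6X)$ in \eqref{eq:cone} gives $Y\le6XZ$, or $Y+Z\le h+6Xh$. The intersection point is in $\mathcal H$ by the previous paragraph, and the original point lies between it and $O$. This completes the proof of the main result.

We can now read off all optimal linear bounds. For every $N\ge3$,
\begin{equation}
\max_U\,(xX+yY+zZ)=B(x,y,z),
\label{eq:support}
\end{equation}
where $B$ is symmetric in its arguments and, for $x\le y\le z$,
\begin{equation}
B(x,y,z)=\max\left\{0,\ \frac{x+y+z}{3},\ \frac z2+\frac{(3y+x-z)_+^2}{24y}\right\}.
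\label{eq:B}
\end{equation}
Here $(s)_+=\max\{s,0\}$, and a fraction with vanishing numerator is read as zero. To check \eqref{eq:B}, note that the coordinates of $\Gamma(t)$ are in increasing order for $t\le1/6$, so no permutation of them gives a larger value. The value at $\Gamma(t)$ is $z/2+(3y+x-z)t-6yt^2$. For $y\le0$ it is at most $\max\{0,z/2\}$. For $y>0$ its maximum over $t\ge0$ is the last entry of \eqref{eq:B}, and is attained by $U(t)$ with $t=(3y+x-z)_+/(12y)\le1/4$.

The function $B$ is the three-flavor boundary function of Ref.~\cite{ABM}; what is new is its validity for $N>3$. In particular, $B(0,1,2)=25/24$, and all the bounds \eqref{eq:XHR} hold for every $N$. Adding the $L_\ell$ with nonpositive coefficients to the left side of \eqref{eq:support} does not change the maximum. This gives the optimal constants for all inequalities of Ref.~\cite{ABW} whose active-sterile coefficients are nonpositive.

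\subsection{Comparison and Extensions}

The normalization conditions alone cannot give these constants. Suppose that $|U_{\ell i}|^2$ is replaced by one of the doubly stochastic matrices
\begin{equation}
\frac18\begin{pmatrix}3&1&3&1\\5&3&0&0\\0&0&5&3\\0&4&0&4\end{pmatrix},\qquad
\frac1{23}\begin{pmatrix}10&9&4&0\\13&10&0&0\\0&4&19&0\\0&0&0&23\end{pmatrix}.
\end{equation}
The first has $Y+Z-2X=9/16$, whereas the unitary maximum is $1/2$. The second has $Y+2Z=24/23$, whereas the unitary maximum is $25/24$. Our bounds in these directions are therefore strictly stronger than any obtainable from the relaxation used in Ref.~\cite{ABW}.

Sterile neutrinos do enlarge the attainable set within $\K$. The vectors
\begin{equation}
\alpha=\tfrac12(1,1,1,1)^T,\qquad \beta=\tfrac1{\sqrt2}(1,-1,0,0)^T,\qquad \gamma=\tfrac1{\sqrt2}(0,0,1,-1)^T
\end{equation}
give $(X,Y,Z)=(0,\frac14,\frac14)$. For $N=3$, the condition $X=0$ forces $\beta$ or $\gamma$ to have a single nonzero component, and hence $YZ=0$.

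The constraints also cover non-unitary mixing and invisible decay. Let
\begin{equation}
P_{\ell\ell'}=\sum_iD_i|V_{\ell i}|^2|V_{\ell'i}|^2,\qquad VV^\dagger\le1,\qquad0\le D_i\le1,
\label{eq:general}
\end{equation}
where $V$ has three rows and $D_i$ is the survival probability of the $i$th eigenstate. Then $(X,Y,Z)\in\K$. Indeed, by convexity we may take each $D_i$ to be $0$ or $1$. Deleting columns preserves $VV^\dagger\le1$, so we may take all $D_i=1$. Now append to $V$ a total of $M$ copies of the block $(1-VV^\dagger)^{1/2}/\sqrt M$. The rows become orthonormal, while $X,Y,Z$ change by at most $1/M$. The claim follows as $M\to\infty$, since $\K$ is closed.

The rows of \eqref{eq:general} sum to at most one, so \eqref{eq:Pmatrix} still holds with $L_\ell\ge0$, which now includes all losses. By convexity, we may also average $\mathbb P$ over energies, over directions, or over neutrinos and antineutrinos with different mixing matrices.

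\section{Unitarity Constraints on Flavor Ratios with Sterile Neutrinos}
\label{sec:4}

Let $\widetilde\Phi$ be the result of applying the first matrix in \eqref{eq:Pmatrix} to $f$. By Section~\ref{sec:3}, it lies in the convex hull of the compositions that three-flavor mixing can produce from the same source. The actual fluxes are
\begin{equation}
\Phi_\ell=\widetilde\Phi_\ell-L_\ell f_\ell .
\label{eq:domination}
\end{equation}
Thus \emph{the active fluxes are bounded, flavor by flavor, by a single point of the convex three-flavor region.} In particular, each detected ratio differs from the corresponding $\widetilde\Phi_\ell$ by at most $\Phi_s$.

For weights $w_\ell\ge0$, Eqs.~\eqref{eq:domination} and \eqref{eq:support} give
\begin{equation}
\sum_\ell w_\ell\Phi_\ell\le\sum_\ell w_\ell f_\ell+B(x,y,z),
\label{eq:rate}
\end{equation}
where
\begin{equation}
x=(w_\tau-w_\mu)(f_\mu-f_\tau),\quad
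y=(w_e-w_\tau)(f_\tau-f_e),\quad
z=(w_\mu-w_e)(f_e-f_\mu).
\end{equation}
The bound \eqref{eq:rate} is attained for every source, every choice of weights and every $N$, by a mixing in which the sterile states decouple. If the $w_\ell$ are the effective areas for some class of events, it gives the largest possible rate of these events. Dividing by $1-\Phi_s=1/(1+r)$, we obtain
\begin{equation}
w_eS+w_\mu T+w_\tau(1-T-S)\le(1+r)\Big[\sum_\ell w_\ell f_\ell+B(x,y,z)\Big].
\label{eq:ratio}
\end{equation}
We now evaluate these bounds for the usual sources. The results are collected in Table~\ref{tab:1}.

\subsection{Pion Sources with Flavor Ratio (1\,:\,2\,:\,0)}

For $f=(\frac13,\frac23,0)^T$, Eq.~\eqref{eq:rate} yields
\begin{gather}
\Phi_e\le\tfrac12,\qquad\Phi_\mu\le\tfrac23,\qquad\Phi_\tau\le\tfrac{25}{72},\nonumber\\
\Phi_e+\Phi_\tau\le\tfrac{49}{72},\qquad\Phi_\mu+\Phi_\tau\le\tfrac56,\qquad\Phi_\mu+2\Phi_\tau\le\tfrac{17}{16}.
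\label{eq:pion}
\end{gather}
Reference~\cite{XHR} observed that a measured $T<23/72$ from such a source would require new physics. The fourth inequality quantifies the requirement for all models considered here:
\begin{equation}
\Phi_s\ge1-\frac{49}{72(1-T)} .
\end{equation}
For example, $T=1/5$ would require $\Phi_s\ge43/288\simeq15\%$, however many sterile states are present.

The dependence on $r$ cannot in general be removed from the ratio bounds. If $\nu_e$ mixes with one sterile state and the other flavors do not mix, then $\Phi_\mu=2/3$, while $\Phi_s$ ranges from $0$ to $1/6$. The bound $T\le\frac23(1+r)$ is then saturated for all $0\le r\le1/5$.

\subsection{Muon-Damped Sources with Flavor Ratio (0\,:\,1\,:\,0)}

Here $(\Phi_e,\Phi_\tau)=(Z,X)$, so the bounds \eqref{eq:XHR} apply directly to the two appearance fluxes. We can also give their whole convex region. Let $\Phi_>$ and $\Phi_<$ be the larger and the smaller of them. Then $\Phi_>\le1/2$. For $1\le z\le3$, Eq.~\eqref{eq:B} gives $\Phi_<+z\Phi_>\le z/2+(3-z)^2/24$. Choosing $z=12\Phi_>-3$, we find
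\begin{equation}
\Phi_<\le3\Phi_>(1-2\Phi_>)\qquad\text{whenever }\Phi_>\ge\tfrac13 .
\label{eq:pure}
\end{equation}
The curved boundary is traced by the permutations of $\Gamma(t)$, and the origin is attainable. Hence \eqref{eq:pure} and nonnegativity describe the exact convex hull of $(\Phi_e,\Phi_\tau)$ for every $N$.

\subsection{Neutron Beam Sources with Flavor Ratio (1\,:\,0\,:\,0)}

In this case $(\Phi_\mu,\Phi_\tau)=(Z,Y)$, and the same region \eqref{eq:pure} applies to this pair. The ratio bounds follow from those for muon-damped sources by the exchange $T\leftrightarrow S$.

\begin{table}[t]
\centering
\caption{Unitarity bounds on the detected flavor ratios, valid for any number of sterile neutrinos. The ratio $r$ of lost to active flux is defined in Eq.~\eqref{eq:TSr}.}
\label{tab:1}
\medskip
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c}
\hline\hline
Initial ratio & Bounds\\
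\hline
$(1:2:0)$ & $\frac{23-49r}{72}\le T\le\frac{2(1+r)}{3}$,\quad $\frac{1-5r}{6}\le S\le\frac{1+r}{2}$,\\
& $T+S\ge\frac{47-25r}{72}$,\quad $T+2S\ge\frac{15-17r}{16}$\\
\hline
$(0:1:0)$ & $T\ge\frac{1-2r}{3}$,\quad $S\le\frac{1+r}{2}$,\quad $T+S\ge\frac{1-r}{2}$,\\
& $S-T\le\frac{1+25r}{24}$,\quad $2T+S\ge\frac{23-25r}{24}$\\
\hline
$(1:0:0)$ & as for $(0:1:0)$, with $T\leftrightarrow S$\\
\hline
$(\eta:1-\eta:0)$ & $T+S\ge\frac{1-r}{2}$,\quad $\max\{2T+S,\,T+2S\}\ge\frac{23-25r}{24}$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Mixed Sources with Flavor Ratio $(\eta:1-\eta:0)$}

For $0\le\eta\le1$, we have $\Phi_\tau=\eta Y+(1-\eta)X\le1/2$. If $\eta\le1/2$, Eq.~\eqref{eq:domination} also gives
\begin{equation}
\Phi_e+2\Phi_\tau\le\eta+\eta(2X+Y)+(1-2\eta)(2X+Z)\le\frac{25-\eta}{24},
\end{equation}
where we have grouped the terms as in Ref.~\cite{XHR}. For $\eta\ge1/2$, we exchange $e\leftrightarrow\mu$ and $\eta\leftrightarrow1-\eta$. This proves the last row of Table~\ref{tab:1}.

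The weights $w=(1,0,1)$ in \eqref{eq:ratio} give a lower bound on the muon ratio,
\begin{equation}
T\ge T_0(\eta)-r\left[1-T_0(\eta)\right],\qquad
T_0(\eta)=\frac{1-\eta}{2}-\frac{(2-5\eta)_+^2}{24(1-2\eta)} .
\end{equation}
For $\eta\le1/2$, we have $(2-5\eta)_+\le2(1-2\eta)$, so that $T_0\ge\frac14+\frac1{12}(1-2\eta)\ge\frac14$. Therefore
\begin{equation}
T<\frac{1-3r}{4}\quad\Longrightarrow\quad\eta>\frac12 .
\label{eq:criterion}
\end{equation}
At $r=0$, this is the criterion of Ref.~\cite{XHR} for a source that emits more $\nu_e$ than $\nu_\mu$. It now applies with any number of sterile states, given only an upper limit on the lost flux.

\section{Conclusions}
\label{sec:5}

Unitarity bounds allow the flavor composition of cosmic neutrinos to be interpreted without knowing the mixing matrix at high energies. We have shown that the bounds on active appearance do not require knowing the size of this matrix either.

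In Section~\ref{sec:3}, we proved that Eqs.~\eqref{eq:cone} and \eqref{eq:parabola} describe the exact convex hull of the averaged active appearance probabilities for every number of sterile neutrinos. This extends the appearance bounds of Refs.~\cite{XHR,ABM} to arbitrary $N$, to non-unitary mixing and to invisible decay, with no change in the constants. For one sterile neutrino, it replaces the outer bounds of Ref.~\cite{ABW} on these probabilities by the optimal ones.

In Section~\ref{sec:4}, we derived the sharp flux bound \eqref{eq:rate} for an arbitrary active source. It leads to the ratio bounds of Table~\ref{tab:1} and to the source criterion \eqref{eq:criterion}. The ratio bounds \eqref{eq:ratio} are optimal at $r=0$, but we do not claim that all of them are optimal at a prescribed $r>0$. Finding the exact region of flavor ratios at fixed $N$ would also require sharp upper bounds on the losses $L_\ell$ at given $(X,Y,Z)$, which we have not addressed.

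\end{document}
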